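\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[a4paper,left=0.9in,right=0.9in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\RN}{\mathbb R^{d+1}_+}
\newcommand{\Ba}{\mathscr B_z^{(a)}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Xs}{\mathcal X}
\newcommand{\Sa}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bj}{\mathbf j}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\sa}{\langle}
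\newcommand{\da}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Scattering below the ground state]{Scattering below the ground state for Schr\"odinger equations with a mass critical boundary interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger equation for the operator $\Delta_x+\p_{zz}+\frac az\p_z$ in the half-space $\RN$, with a focusing nonlinear Neumann condition of mass critical power. We prove that every initial datum in $L^2(z^adxdz)$ whose mass is smaller than that of the ground state generates a global solution which scatters. The result holds for all $d\ge1$ and $-1<a<1$, requires neither symmetry nor additional regularity, and is sharp.

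The mass gives no control of the boundary value at a fixed time, and so the known long time Strichartz estimates do not carry over. We replace them by a square summable estimate on the Whitney boxes of a slowly moving curve, which works in the same way in every dimension. The normal direction is treated by an exact virial identity for averages of dilations. As a consequence we also obtain global solutions of the critical Schr\"odinger equation with memory, for all histories below an explicit threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find the exact threshold for scattering in the mass critical Schr\"odinger equation with a focusing boundary interaction. Let $d\ge1$ and $-1<a<1$, and let $\Ba=\p_{zz}+\frac az\p_z$ be the Bessel operator. In $\RN=\Rd_x\times\R^+_z$ we consider the problem
\begin{equation}\label{cp}
\begin{cases}
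\p_tU-i(\Delta_xU+\Ba U)=0,& X=(x,z)\in\RN,\ t\in\R,\\
\displaystyle\lim_{z\to0^+}z^a\p_zU=-|u|^{p-1}u,& u(x,t)=U(x,0,t),\\
U(X,0)=u_0(X),
\end{cases}
\qquad p=1+\frac{2(1-a)}{d+a+1}.
\end{equation}
For this value of $p$ the scaling $U\to\la^{\frac{d+a+1}2}U(\la X,\la^2t)$ preserves both the problem and the \emph{mass} $\int|U|^2z^adX$. When $a=0$, \eqref{cp} is the free Schr\"odinger equation with a nonlinear Neumann condition. In general it is the extension problem of a nonlocal NLS with memory of order $s=\frac{1-a}2$.

Garofalo and Staffilani \cite{GS2,GS3} proved that \eqref{cp} is locally well posed for data of finite mass, and globally well posed when the mass is small. Some restriction on the mass is needed, since the problem has a standing wave $e^{it}Q$. We show that this is the only obstruction: \emph{all solutions with less mass than the ground state $Q$ are global and scatter}. For the standard mass critical NLS the corresponding statement is a theorem of Dodson \cite{D4}. Two features of \eqref{cp} call for different arguments.
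\begin{itemize}
\item[(i)] The nonlinearity acts on the trace $u$, and at a fixed time no norm of $u$ is controlled by the mass.
\item[(ii)] The coercivity below the ground state involves the normal derivative $\p_zU$, which is not square integrable. A frequency truncation in $z$ does not preserve the boundary condition.
\end{itemize}

\subsection{Motivation and references}

The Strichartz theory for \eqref{cp} was developed in \cite{GS2}, together with small data global well-posedness for $0\le a<1$. The case of the half-plane, $d=1$ and $a=0$, is due to Ogawa, Sato and Tsuhara \cite{OST}. For $-1<a<0$ the nonlinear theory of \cite{GS2} stops at the smaller power $1+\frac2{d+1}$. The scale invariant power in \eqref{cp} was reached for all $a$ in \cite{GS3}, again globally only for small data. That paper also identifies \eqref{cp} with the equation with memory, by an oscillatory version of the extension of Caffarelli and Silvestre \cite{CS}. Chen and Huang \cite{CH} treat a cubic nonlinearity supported on a hypersurface in Sobolev spaces. Their global results in the focusing case concern small data.

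More is known when there are no tangential variables, that is, for the NLS on the line with a point nonlinearity. Holmer and Liu \cite{HL} found the threshold for global existence in $H^1$. Adami, Fukuizumi and Holmer \cite{AFH} proved scattering below the ground state for mass supercritical powers. Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved large data scattering at the critical power in the defocusing case, through an a priori bound which depends on the sign of the nonlinearity. To our knowledge, there is no previous large data scattering result for the focusing problem \eqref{cp}.

Our general scheme is the concentration compactness method of Kenig and Merle \cite{KM}, in the form given to it for the mass critical NLS in \cite{TVZ,KTV}. From Dodson \cite{D1,D2,D3,D4} we take the idea of a long time estimate at frequency $\int N(t)^3dt$. We also take from him its use in a frequency localized version of the interaction Morawetz inequality of \cite{CKSTT}, and the smoothing of the scale $N(t)$. His proofs of the long time estimate are not available here. In dimension $d\ge3$ they pair the endpoint Strichartz estimate with the bound for the potential $|u|^{4/d}$ in $L^\infty_tL^{d/2}_x$ which is furnished by the mass. For \eqref{cp} the analogous bound would be $u\in L^\infty_tL_x^{2d/(d+a+1)}$, with an exponent below $2$. In dimensions $1$ and $2$ they use that the nonlinearity is a polynomial, while the one in \eqref{cp} is in general not twice differentiable.

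\section{Description of the work and statement of the results}

We let $\mathfrak h=L^2(\R^+,z^adz)$ and $\Hs=L^2(\RN,z^adX)=L^2(\Rd;\mathfrak h)$. An unadorned $\|\cdot\|$ is the norm of $\Hs$, and inner products are linear in the first entry. We write $H^1_a=\{W\in\Hs\mid\nabla_XW\in\Hs\}$, and $\gamma W=W(\cdot,0)$ for the trace. For a time interval $I$ we abbreviate $L^q(\Rd\times I)$ to $L^q(I)$. We set $F(u)=|u|^{p-1}u$ and
\begin{equation}\label{exp}
s=\frac{1-a}2,\qquad r=p+1=\frac{2(d+2)}{d+a+1},\qquad \nu=d\Big(\frac12-\frac1r\Big)=\frac{ds}{d+2}.
\end{equation}
The following relation will be used throughout:
\begin{equation}\label{split}
\frac2r=\nu+(1-s).
\end{equation}

\subsection{Mild solutions and the ground state}

Let $\Sa(t)$ be the unitary group generated on $\Hs$ by $i(\Delta_x+\Ba)$ with zero Neumann condition. By the Duhamel formula of \cite{GS2}, the solution of the linear equation with $-\lim_{z\to0^+}z^a\p_zU=f$ and its boundary value are given by
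\begin{align}
U(t)&=\Sa(t-t_0)U(t_0)+i\int_{t_0}^t\Sa(t-\tau)\gamma^*f(\tau)\,d\tau,\label{DU}\\
u(t)&=\gamma\Sa(t-t_0)U(t_0)+\frac{i\,2^{-a}}{\Gamma(1-s)}\int_{t_0}^t\big(i(t-\tau)\big)^{s-1}e^{i(t-\tau)\Delta}f(\tau)\,d\tau.\label{Du}
\end{align}
Section \ref{S:prep} gives these formulas a meaning for $U(t_0)\in\Hs$ and $f\in L^{r'}$. It also shows that $u$ is determined by $U$.

\begin{definition}
A \emph{solution} of \eqref{cp} on an interval $I$ is a function $U\in C(I,\Hs)$, with boundary value $u\in L^r(I')$ for every compact $I'\subset I$, which satisfies \eqref{DU} and \eqref{Du} with $f=F(u)$. We set $S_I(U)=\int_I\int_{\Rd}|u|^rdxdt$.
\end{definition}

The threshold comes from a trace version of the inequality of Weinstein \cite{W}.

\begin{proposition}\label{P:GN}
There exists a nonnegative, nonzero weak solution $Q\in H^1_a$ of
\begin{equation}\label{Q}
\Delta_xQ+\Ba Q=Q,\qquad \lim_{z\to0^+}z^a\p_zQ=-(\gamma Q)^p,
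\end{equation}
such that for every $W\in H^1_a$
\begin{equation}\label{GN}
\int_{\Rd}|\gamma W|^rdx\le\frac r2\Big(\frac{\|W\|}{\|Q\|}\Big)^{r-2}\|\nabla_XW\|^2,
\end{equation}
with equality for $W=Q$.
\end{proposition}

We call $Q$ a \emph{ground state}. Its mass is determined by the best constant in \eqref{GN}.

\subsection{The main results}

\begin{theorem}\label{T:main}
Let $d\ge1$ and $-1<a<1$. If $u_0\in\Hs$ and $\|u_0\|<\|Q\|$, then \eqref{cp} has a unique global solution $U\in C(\R,\Hs)$, and
\begin{equation}\label{STB}
\int_\R\int_{\Rd}|u|^{p+1}dxdt\le C(d,a,\|u_0\|)<\infty.
\end{equation}
There exist $u_\pm\in\Hs$ such that
\[
\lim_{t\to\pm\infty}\|U(t)-\Sa(t)u_\pm\|=0.
\]
The maps $u_0\to u_\pm$ are homeomorphisms of the open ball $\{\|u_0\|<\|Q\|\}$ onto itself.
\end{theorem}

The ball cannot be enlarged.

\begin{proposition}\label{P:sharp}
Among the solutions of \eqref{cp} with $\|U\|=\|Q\|$, there is one which is global and does not scatter, and one which blows up in finite time.
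\end{proposition}

In \cite{GS3} the equation $(\p_t-i\Delta_x)^su=\mu|u|^{p-1}u$ for $t>0$ is solved with a prescribed history in a Hilbert space $\mathcal H^s$. The solution is the boundary value of a solution in $\RN$, whose initial datum is an isometric image in $\Hs$ of the history. The Neumann condition is $-\lim z^a\p_zU=k_se^{-i\pi s/2}\mu F(u)$, with $k_s=2^{1-2s}\Gamma(1-s)/\Gamma(s)$. After multiplying $U$ by a constant, Theorem \ref{T:main} gives the following.

\begin{corollary}
Let $0<s<1$, $p=1+\frac{4s}{d+2-2s}$, and $\mu=e^{i\pi s/2}|\mu|\ne0$. Suppose that the history has norm less than $(k_s|\mu|)^{-\frac1{p-1}}\|Q\|$ in $\mathcal H^s$. Then the solution of the equation with memory is global and belongs to $L^{p+1}(\Rd\times(0,\infty))$.
\end{corollary}

\subsection{The ideas in the proof}

If Theorem \ref{T:main} fails, there is a solution of minimal mass which stays concentrated at a position $x(t)$, a frequency $\xi(t)$ and a scale $N(t)$. We prove that on an interval with $\int N^3dt\ll\la$ two things are small. One is the part of $u$ at frequencies above $\la$. The other is the part of $u$ at distance more than $\la|E|$ from $x(t)$, over each time interval $E$. The two statements are proved together by induction. The second one says that the potential $|u|^{p-1}$ is small on every Whitney box of the curve $x(t)$. Theorem \ref{T:whit} shows that this suffices to make it a small perturbation for fast waves, over arbitrarily long times. This resolves (i).

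To resolve (ii) we average $U$ over dilations in $z$. This only multiplies the trace by a constant close to $1$, and it does not increase the mass or the tangential kinetic energy. By Lemma \ref{L:z}, the average has a square integrable normal derivative, whose energy is in the mean $1-s$ times $\int|u|^rdx$. An interaction Morawetz inequality in $x$ bounds the localized tangential energy by $\nu$ times the same quantity. In view of \eqref{split}, this is incompatible with \eqref{GN}.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{S:prep} contains the linear and local theory and the proofs of Propositions \ref{P:GN} and \ref{P:sharp}. In Section \ref{S:min} we construct the minimal solutions. Section \ref{S:whit} proves the estimate on Whitney boxes, and Section \ref{S:long} the long time estimates. The virial inequalities are in Section \ref{S:vir}. We prove Theorem \ref{T:main} in Section \ref{S:proof}.

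\section{Preparatory material}\label{S:prep}

\subsection{The linear problem}

We write the Hankel transform (see \cite{GS2}) in terms of the eigenvalue $\omega$ of $-\Ba$. It identifies $\mathfrak h$ with $L^2(\R^+,c\,\omega^{-s}d\omega)$. In this representation $\Sa(t)=e^{it\Delta}e^{-it\omega}$, the trace $\gamma$ is integration against $c\,\omega^{-s}d\omega$, and $\gamma^*f$ is constant in $\omega$.

For a function $f$ on $\Rd\times\R$ we define
\[
\tilde f(\sigma)=\int_\R e^{-it\sigma}e^{-it\Delta}f(t)\,dt,\qquad\|f\|_*^2=\int_\R|\sigma|^{-s}\|\tilde f(\sigma)\|_{L^2_x}^2d\sigma.
\]
This norm is invariant under translations, and its inner product is
\begin{equation}\label{star}
\sa f,g\da_*=c\iint|t-\tau|^{s-1}\sa e^{i(t-\tau)\Delta}f(\tau),g(t)\da\,d\tau dt.
\end{equation}
We let $\Xs$ be the dual space. Its norm is a multiple of $\||\tau+|\xi|^2|^{s/2}\hat w(\xi,\tau)\|_{L^2}$.

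\begin{lemma}\label{L:ref}
Let $\Xi(f)=\sup_E|E|^{\frac{s-1}2}\|\int_Ee^{-it\Delta}f(t)dt\|_{L^2_x}$, the supremum being over all bounded intervals. Then
\[
\|f\|_*^2\lesssim\Xi(f)^{2-r'}\|f\|_{L^{r'}}^{r'}\lesssim\|f\|_{L^{r'}}^2.
\]
In particular, $\Xs\subset L^r$.
\end{lemma}

\begin{proof}
The pair $(2/\nu,r)$ is admissible for $e^{it\Delta}$ in $\Rd$, and $2/\nu>2$. Let $\frac1q=1-\frac\nu2=\frac1{r'}+\frac{1-s}2$. The dual Strichartz estimate (see \cite{KT}) gives
\begin{equation}\label{short}
\Big\|\int_Ee^{-it\Delta}f\,dt\Big\|_{L^2_x}\lesssim\|f\|_{L^q_EL^{r'}_x}\le|E|^{\frac{1-s}2}\|f\|_{L^{r'}(E)}.
\end{equation}
Thus $\Xi(f)\lesssim\|f\|_{L^{r'}}$. Since $|t|^{s-1}=c\int_0^\infty\ell^{s-3}(\ell-|t|)_+d\ell$, we obtain from \eqref{star}
\[
\|f\|_*^2=c\int_\R\int_0^\infty\ell^{s-3}\Big\|\int_\tau^{\tau+\ell}e^{-it\Delta}f\,dt\Big\|_{L^2_x}^2d\ell\,d\tau.
\]
We now argue as in Hedberg \cite{He}. Let $\Phi^q$ be the maximal function of $t\to\|f(t)\|_{L^{r'}_x}^q$. As $q<r'$, we have $\|\Phi\|_{L^{r'}}\lesssim\|f\|_{L^{r'}}$. By \eqref{short}, the integral in $\ell$ is at most
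\[
C\int_0^\infty\ell^{-2}\min\{\ell^{2/r'}\Phi(\tau)^2,\Xi(f)^2\}\,d\ell\lesssim\Xi(f)^{2-r'}\Phi(\tau)^{r'}.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:lin}
Let $t_0$ be an endpoint of $I$, let $U(t_0)\in\Hs$, and let $f\in L^{r'}(I)$ be extended by zero. Then \eqref{DU} defines $U\in C(I,\Hs)$, and \eqref{Du} defines the restriction to $I$ of an element $u\in\Xs$. Moreover,
\begin{equation}\label{lin}
\|U(t)\|\lesssim\|U(t_0)\|+\|\one_{[t_0,t]}f\|_*,\qquad\|u\|_{\Xs}\lesssim\|U(t_0)\|+\|f\|_*.
\end{equation}
\end{lemma}

\begin{proof}
The Hankel transform of $\int\Sa(-t)\gamma^*g\,dt$ is $\tilde g(-\omega)$, so its norm is $\lesssim\|g\|_*$. This proves the first bound and, by duality, the bound for the free term in \eqref{Du}. The Fourier transform of $t_\pm^{s-1}$ has modulus $c|\sigma|^{-s}$, which gives the bound for the integral term. Continuity follows from Lemma \ref{L:ref}.
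\end{proof}

By Minkowski's inequality, a forcing term $G\in L^1_t\Hs$ in the bulk adds $C\|G\|_{L^1_t\Hs}$ to the bound for $\|u\|_{L^r}$.

We call a solution of the linear problem \emph{regular} if $f\in C_0^\infty$ is supported in the interior of $\Rd\times I$ and $U(t_0)$ has compact spectrum in $(\xi,\omega)$. An integration by parts in $\tau$ shows that the Duhamel term is then $O((1+\omega)^{-1})$. Hence $U$ and all its $x$-derivatives belong to $C^1(I,H^1_a)$. We have $u=\gamma U$ and
\begin{equation}\label{weak}
\sa i\p_tU,\Psi\da=\sa\nabla_XU,\nabla_X\Psi\da-\int_{\Rd}f\,\overline{\gamma\Psi}\,dx,\qquad\Psi\in H^1_a.
\end{equation}
By \eqref{lin}, every solution of the linear problem is a limit of regular ones, with $U$, $u$, $f$ converging in $C_t\Hs$, $L^r$, $L^{r'}$ respectively. All the identities below are justified in this way. In particular, \eqref{DU} and \eqref{Du} do not depend on the choice of $t_0$, and
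\begin{equation}\label{mass}
\frac d{dt}\|U\|^2=-2\Im\int f\bar u\,dx.
\end{equation}
Moreover, $u=\lim_{\ve\to0^+}\gamma e^{\ve\Ba}U$ in $L^r$. Indeed, the regularization replaces the kernel $(it)^{s-1}$ by $(\ve+it)^{s-1}$. The resulting operators are uniformly bounded from $L^{r'}$ to $L^r$, by the dispersive estimate, \eqref{split} and the Hardy--Littlewood--Sobolev inequality.

\subsection{Local theory}

The next result is of the same type as those in \cite{GS2,GS3}.

\begin{proposition}\label{P:loc}
\emph{(i)} Every $u_0\in\Hs$ generates a unique maximal solution, and its mass is constant. If $S_{\{t\ge0\}}(U)<\infty$, then $U$ exists for all $t\ge0$ and $\Sa(-t)U(t)$ converges as $t\to\infty$. The same holds for $t\le0$. If $\|u_0\|$ is small, then $\|u\|_{L^r}\lesssim\|u_0\|$.

\emph{(ii)} Let $\tilde U$ satisfy \eqref{DU}, \eqref{Du} on $I\ni0$ with $f=F(\tilde u)+e$, and let $S_I(\tilde U)\le A$. If $\ve=\|e\|_{L^{r'}(I)}+\|\tilde U(0)-u_0\|\le\ve_0(A)$, then the solution with datum $u_0$ exists on $I$, and
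\[
\sup_I\|U-\tilde U\|+\|u-\tilde u\|_{L^r(I)}\le C(A)\ve.
\]
\end{proposition}

\begin{proof}
Since $pr'=r$, we have $\|F(u)-F(v)\|_{L^{r'}}\lesssim(\|u\|_{L^r}+\|v\|_{L^r})^{p-1}\|u-v\|_{L^r}$. By Lemmas \ref{L:ref} and \ref{L:lin}, \eqref{Du} is a contraction in a small ball of $L^r(I)$ whenever $\|\gamma\Sa(t)u_0\|_{L^r(I)}$ is small. The same estimate gives uniqueness. The mass is constant by \eqref{mass}. If $S_{\{t\ge0\}}(U)<\infty$, then $\Sa(-t)U(t)$ is Cauchy at the end of the lifespan by \eqref{lin}, and (i) follows. For (ii), divide $I$ into $C(A)$ intervals on which $\|\tilde u\|_{L^r}$ is small. On each of them the same estimates and a continuity argument show that the error is multiplied by at most a fixed constant.
\end{proof}

\subsection{The ground state}

\begin{proof}[Proof of Proposition \ref{P:GN}]
The Cauchy--Schwarz inequality in $\omega$ shows that $\gamma:H^1_a\to H^s(\Rd)$ is bounded. Since $0<\frac12-\frac1r<\frac sd$, the infimum
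\[
c_*=\inf\big\{\|\nabla_XW\|^2+\|W\|^2\ \big|\ \|\gamma W\|_{L^r}=1\big\}
\]
is positive, and the embedding $H^s\subset L^r$ is subcritical. After translations in $x$, the traces of a minimizing sequence therefore have a nonzero weak limit \cite{Li}. As $r>2$, the Brezis--Lieb lemma \cite{BL} shows that the infimum is attained. A multiple $Q$ of the modulus of a minimizer solves \eqref{Q}, so that $\|\nabla_XQ\|^2+\|Q\|^2=\|\gamma Q\|_{L^r}^r$.

Applying the definition of $c_*$ to $W(\ell X)$, we find
\[
c_*\|\gamma W\|_{L^r}^2\le\ell^{2-\frac4r}\|\nabla_XW\|^2+\ell^{-\frac4r}\|W\|^2.
\]
Minimizing in $\ell$ gives $\|\gamma W\|_{L^r}^r\le C\|\nabla_XW\|^2\|W\|^{r-2}$, with equality for $Q$. For $W=Q$ the minimum occurs at $\ell=1$, whence $\|\nabla_XQ\|^2=\frac2r\|\gamma Q\|_{L^r}^r$. This identifies $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sharp}]
A function $U\in C_tH^1_a$ which satisfies \eqref{weak} in the sense of distributions in $t$ also satisfies \eqref{DU} and \eqref{Du}, as one sees by taking the Hankel transform. Thus $e^{it}Q$ is a solution. It does not scatter, since $\Sa(-t)Q\rightharpoonup0$.

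Next, test \eqref{Q} with $e^{2\psi}Q$, where $\psi=\frac12\min\{|X|,k\}$. For every $R$ we obtain
\[
\|\nabla_X(e^\psi Q)\|^2+\tfrac34\|e^\psi Q\|^2\le C_R+\|\gamma Q\|^{p-1}_{L^r(|x|>R)}\|\gamma(e^\psi Q)\|_{L^r}^2.
\]
Fixing $R$ large and letting $k\to\infty$ shows that $e^{|X|/2}Q\in H^1_a$. A direct computation now shows that
\[
|t|^{-\frac{d+a+1}2}e^{\frac{i|X|^2}{4t}-\frac it}\,Q(X/|t|),\qquad t<0,
\]
satisfies \eqref{weak} with $f=F(u)$. It has the mass of $Q$, and $\int|u|^rdx=ct^{-2}$. So it blows up at $t=0$.
\end{proof}

\section{Minimal solutions}\label{S:min}

The problem is invariant under phase rotations, scaling, translations in $(x,t)$, the time reversal $U\to\overline U(-t)$, and the Galilean boosts
\[
U\to e^{ix\cdot\xi-it|\xi|^2}U(x-2t\xi,z,t).
\]
These symmetries preserve the mass and $S(U)$. Their action on $F(u)$ preserves the norms $\|\cdot\|_{L^{r'}}$ and $\|\cdot\|_*$. We let $\mathcal G$ be the group of unitary maps
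\[
g\phi(x,z)=e^{i\alpha}N^{\frac{d+a+1}2}e^{ix\cdot\xi}\phi(N(x-y),Nz).
\]
If the parameters $(N,y,\xi)$ of $g_n$ leave every compact subset of $\R^+\times\Rd\times\Rd$, then $g_n\rightharpoonup0$.

\begin{lemma}\label{L:comp}
\emph{(i)} Bounded subsets of $\Xs$ are precompact in $L^2_{\rm loc}(\R^{d+1})$.

\emph{(ii)} Let $f_n$ be bounded in $L^{r'}$, with $\|f_n\|_*\ge c>0$. After applying scalings, translations and boosts, a subsequence has a nonzero weak limit.
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a Schwartz function with $\hat\chi$ supported in the unit ball. The integral of $|\tau+|\xi|^2|^{-s}$ over a unit ball is bounded, and it tends to $0$ as the center tends to infinity. To see this, integrate in $|\xi|$ if $|\xi|$ is large, and in $\tau$ otherwise. By Cauchy--Schwarz, the functions $\widehat{\chi w}$ with $\|w\|_\Xs\le1$ are bounded in $L^2$ and have uniformly small tails. This implies (i).

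(ii) By Lemma \ref{L:ref}, after a scaling and a time translation, $\psi_n=\int_0^1e^{-it\Delta}f_ndt$ satisfies $\|\psi_n\|_{L^2}\simeq1$. Note that $\int_0^1\sa f_n,e^{it\Delta}\psi_n\da dt=\|\psi_n\|_{L^2}^2$. We use the profile decomposition in $L^2(\Rd)$ of \cite{MV,CK,BV}. It states that along a subsequence, for every $J$,
\[
\psi_n=\sum_{j\le J}g_n^je^{it_n^j\Delta}\psi^j+R_n^J,\qquad\lim_{J\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}R_n^J\|_{L^{2(d+2)/d}(\R^{d+1})}=0.
\]
Here $\limsup_n\|R_n^J\|_{L^2}\le\limsup_n\|\psi_n\|_{L^2}$, and $g_n^j$ is a unitary dilation to length $\ell_n^j$, followed by a translation and a modulation.

Since $2<r<\frac{2(d+2)}d$, the remainder is small in $L^r([0,1])$. Hence, for some $j$, the pairing of $f_n$ over $[0,1]$ with $e^{it\Delta}g_n^je^{it_n^j\Delta}\psi^j$ stays away from $0$ along a subsequence. By density we may replace $\psi^j$ by a Schwartz function. Dropping the index $j$, the $L^r_x$ norm of this wave is then $\lesssim\ell_n^{-\nu}(1+|t_n+t/\ell_n^2|)^{-\nu}$. As $r\nu<2$, its norm in $L^r([0,1])$ tends to $0$ unless $\log\ell_n$ and $t_n$ have convergent subsequences. Undoing the translation and the modulation, we obtain a strongly convergent sequence in $L^r$ whose pairing with $f_n$ does not tend to $0$.
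\end{proof}

Let $M_c$ be the supremum of the numbers $M$ such that $S(U)$ is uniformly bounded over all solutions of mass at most $M$. By Proposition \ref{P:loc}, $M_c>0$. Our task is to show that $M_c\ge\|Q\|^2$. \emph{From now on we assume, to reach a contradiction, that $M_c<\|Q\|^2$.}

\begin{proposition}\label{P:PS}
Let $U_n$ be maximal solutions with $\limsup\|U_n\|^2\le M_c$, and suppose that $S_{\{t\le0\}}(U_n)\to\infty$ and $S_{\{t\ge0\}}(U_n)\to\infty$. Then there are $g_n\in\mathcal G$ such that a subsequence of $g_nU_n(0)$ converges in $\Hs$. The limit has mass $M_c$.
\end{proposition}

\begin{proof}
Choose $I_n=[0,T_n]$ with $S_{I_n}(U_n)=1$, and let $f_n=\one_{I_n}F(u_n)$. By \eqref{lin},
\[
1=\iint u_n\bar f_n\lesssim(1+\|f_n\|_*)\|f_n\|_*.
\]
So Lemma \ref{L:comp} applies. After symmetries, and along a subsequence, $f_n$ has a nonzero weak limit. The transformed intervals $I_n=[\alpha_n,\beta_n]$ converge to an interval with nonempty interior, which we may assume contains $0$. We may also assume that $U_n(0)\rightharpoonup\phi$ and that $\one_{I_n}u_n\to u$ almost everywhere. Then $f_n\rightharpoonup F(u)$, so that $u\ne0$. Passing to the weak limit in \eqref{Du}, we see that $u$ is the boundary value of the solution with datum $\phi$. Therefore $\phi\ne0$.

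Suppose that $\|\phi\|^2<M_c$. We also have $\limsup\|U_n(0)-\phi\|^2\le M_c-\|\phi\|^2<M_c$. Hence the solutions $V$ and $V_n$ with data $\phi$ and $U_n(0)-\phi$ are global, and their boundary values $v$, $v_n$ are bounded in $L^r$. By the argument just given, a subsequence of $v_n$ converges almost everywhere to the solution with zero datum, that is, to $0$. Thus $|v_n|^\beta\rightharpoonup0$ in $L^{r/\beta}$ for $0<\beta<r$. Since
\[
|F(v+v_n)-F(v)-F(v_n)|\lesssim|v|^{p-1}|v_n|+|v||v_n|^{p-1},
\]
the left-hand side tends to $0$ in $L^{r'}$. Proposition \ref{P:loc}(ii), with $\tilde U=V+V_n$, shows that $S(U_n)$ is bounded. This is a contradiction.

So $\|\phi\|^2=M_c$, and $U_n(0)\to\phi$ strongly. By stability, the solution $V$ with datum $\phi$ has $S=\infty$ in both time directions. Choose $T$ in its lifespan with $S_{[T,0]}(V)>1$. Then $\alpha_n\in[T,0]$ for large $n$, and $U_n\to V$ uniformly on $[T,0]$. Hence a subsequence of $U_n(\alpha_n)$ converges. These functions are images under $\mathcal G$ of the original data.
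\end{proof}

Let $\mathcal K$ be the set of data of mass $M_c$ whose maximal solution has $S=\infty$ in both time directions. By the definition of $M_c$ and Propositions \ref{P:loc} and \ref{P:PS}, this set is nonempty, closed, and compact modulo $\mathcal G$. It is invariant under the flow, under $\mathcal G$ and under conjugation.

Let $\psi=e^{-|X|^2}$. The span of $\mathcal G\psi$ is dense in $\Hs$. Therefore the continuous invariant function $\sup_g|\sa g\phi,\psi\da|$ is bounded below on $\mathcal K$ by some $2c>0$. The set $\mathcal C=\{\phi\in\mathcal K\mid|\sa\phi,\psi\da|\ge c\}$ then satisfies $\mathcal K=\mathcal G\mathcal C$. It is compact, because $g_n\rightharpoonup0$ when $g_n\to\infty$. From now on implicit constants may depend on $\mathcal C$.

\begin{definition}
A \emph{minimal solution} is a maximal solution $U$ with values in $\mathcal K$, together with the following choices:
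\begin{itemize}
\item[(a)] a partition of its lifespan into intervals $J_k=[t_k,t_{k+1}]$, $k\in\Z$, with $S_{J_k}(U)=1$;
\item[(b)] elements $g_k\in\mathcal G$, with parameters $(N_k,x_k,\xi_k)$, such that $U(t_k)\in g_k\mathcal C$.
\end{itemize}
We let $N(t),x(t),\xi(t)$ be the piecewise linear functions with values $N_k,x_k,\xi_k$ at $t_k$. We denote by $\mathfrak F$ the family of all the sequences $(N_k)$ which arise in this way.
\end{definition}

We measure regularity by differences which move with the frequency $\xi(t)$. For a function $w$ of $(x,t)$ or of $(x,z,t)$ we set
\[
w^h=e^{-ih\cdot\xi(t)}w(\cdot+h),\qquad\D_hw=w^h-w,\qquad h\in\Rd.
\]
Note that $F(u)^h=F(u^h)$.

\begin{lemma}\label{L:min}
Every minimal solution satisfies $|J_k|\simeq N_k^{-2}$, $N_{k+1}\simeq N_k$ and
\begin{equation}\label{par}
|\xi'(t)|\lesssim N(t)^3,\qquad|x'(t)-2\xi(t)|\lesssim N(t).
\end{equation}
There is a bounded nondecreasing function $\varpi$, with $\varpi(0^+)=0$ and $\varpi(\rho)\ge\rho$ for $\rho\le1$, such that for $t\in J_k$
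\begin{align}
\|\D_hU(t)\|+\|\D_hu\|_{L^r(J_k)}&\le\varpi(N_k|h|),\label{E1}\\
\|\one_{\{|x-x(t)|\ge\ell\}}U(t)\|+\|\one_{\{|x-x(t)|\ge\ell\}}u\|_{L^r(J_k)}&\le\varpi(1/(N_k\ell)),\label{E2}\\
\|u\|_{L^r(E)}&\le\varpi(N_k^2|E|),\label{E3}
\end{align}
the last for all intervals $E\subset J_{k-1}\cup J_k\cup J_{k+1}$.

The family $\mathfrak F$ is invariant under shifts, reflection, and multiplication by positive constants. Every sequence of elements of $\mathfrak F$ with $N_0=1$ has a subsequence which converges pointwise to an element of $\mathfrak F$.
\end{lemma}

\begin{proof}
The invariance of $\mathfrak F$ follows from the symmetries. Take any sequence $U_n$ of minimal solutions, normalized so that $t_0=0$ and $g_0$ is the identity. Along a subsequence $U_n(0)$ converges in $\mathcal C$. By stability, $U_n\to U$ in $C_t\Hs$ and $u_n\to u$ in $L^r$ on compact subintervals of the lifespan of the limit $U$.

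Since $S(U)=\infty$ in both directions, for each $k$ the times $t_k^{(n)}$ stay in such a subinterval. Along a further subsequence they converge to times $t_k$ with $S_{[t_k,t_{k+1}]}(U)=1$. Then $U_n(t_k^{(n)})$ converges, and since $\mathcal C$ is compact the $g_k^{(n)}$ stay bounded. A diagonal argument proves the last assertion. It also shows that the normalized lengths, parameters, and restrictions of $U$ and $u$ to $J_{-1}\cup J_0\cup J_1$ range over compact sets. Undoing the normalization gives the other assertions.
\end{proof}

\section{A Strichartz estimate on Whitney boxes}\label{S:whit}

This section is purely linear. Fix $\la>0$ and a curve $y:\R\to\Rd$ with Lipschitz constant at most $\la/4$. Let
\[
\Sigma_0=\{\la|x-y(t)|<1\},\qquad\Sigma_j=\{2^{j-1}\le\la|x-y(t)|<2^j\},\quad j\ge1,
\]
and divide these shells into the boxes $B_{j,k}=\Sigma_j\cap\{k\le2^{-j}\la^2t<k+1\}$, $k\in\Z$. Let $\Pi$ be the Fourier projection onto $|\xi|\ge\la$. A wave of frequency at least $\la$ leaves each shell within the duration of a box, which is the mechanism of local smoothing \cite{CSa}. The next result turns this into an improvement of Lemma \ref{L:ref} from $\ell^{r'}$ to $\ell^2$ summation, with no loss from the number of shells.

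\begin{theorem}\label{T:whit}
There is $C=C(d,a)$ such that
\[
\|\Pi f\|_*^2\le C\sum_{j,k}\|f\|^2_{L^{r'}(B_{j,k})}.
\]
\end{theorem}

\begin{proof}
By scaling we may take $\la=1$. We may also assume that $f$ is bounded and supported in finitely many boxes. For $\La=1,2,4,\dots$ let $P_\La$ be a Littlewood--Paley projection with real symbol supported in $\La/2\le|\xi|\le2\La$. We choose them so that $\sum P_\La^2=1$ on $|\xi|\ge1$. Then $\|\Pi f\|_*^2\le\sum_\La\|P_\La f\|_*^2$. By nonstationary phase, the kernel $K_\La$ of $e^{it\Delta}P_\La^2$ satisfies, for every $m$,
\begin{equation}\label{ker}
|K_\La(x,t)|\le C_m\La^d(1+\La|x|+\La^2|t|)^{-m}\qquad\text{if }|x|\le\tfrac12\La|t|\ \text{ or }\ |x|\ge8\La|t|.
\end{equation}
Put $f_j=\one_{\Sigma_j}f$ and
\[
A_j^2=\sum_k\|f\|^2_{L^{r'}(B_{j,k})},\qquad\beta_{\La,j}^2=\sum_k\|P_\La(\one_{B_{j,k}}f)\|_{L^{r'}}^2+\La^{-1}A_j^2.
\]
Since $r'<2$, the Littlewood--Paley inequality gives $\sum_\La\beta_{\La,j}^2\lesssim A_j^2$. It therefore suffices to prove that
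\begin{equation}\label{orth}
|\sa P_\La f_i,P_\La f_j\da_*|\lesssim2^{-\frac{1-s}2|i-j|}\beta_{\La,i}\,\beta_{\La,j}.
\end{equation}
We fix $\La$ and write $T_j=2^j/\La$.

\smallskip
\noindent\emph{Step 1: a single shell.} We claim that
\begin{equation}\label{one}
\|P_\La f_j\|_*\lesssim\beta_{\La,j},\qquad\sup_\sigma\|\widetilde{P_\La f_j}(\sigma)\|_{L^2_x}\lesssim T_j^{\frac{1-s}2}\beta_{\La,j}.
\end{equation}
Partition $\R$ into dyadic intervals $E$ of length $T_j$. This refines the partition of $\Sigma_j$ into boxes. As $r'<2$, we have
\[
\sum_E\|P_\La f_j\|^2_{L^{r'}(E)}\le\beta_{\La,j}^2,\qquad\sum_E\|f_j\|^2_{L^{r'}(E)}\le A_j^2.
\]
Expand the squares of the left-hand sides of \eqref{one} as sums over pairs $E,E'$. The pairs at distance less than $8T_j$ are acceptable by Cauchy--Schwarz, together with Lemma \ref{L:ref} for the first bound and \eqref{short} for the second.

If $(x,t),(x',t')\in\Sigma_j$ and $|t-t'|\ge8T_j$, then $|x-x'|\le2^{j+1}+\frac14|t-t'|\le\frac12\La|t-t'|$. So \eqref{ker} applies. We also have $\La^{-1}\le T_j\le2^j$ and $\|f_j\|_{L^1(E)}\lesssim(2^{jd}T_j)^{1/r}\|f_j\|_{L^{r'}(E)}$. Hence a pair at distance $nT_j$, with $n\ge8$, contributes at most
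\[
C_mn^{-m}(\La2^j)^{C-m}\|f_j\|_{L^{r'}(E)}\|f_j\|_{L^{r'}(E')},
\]
with $C$ independent of $m$. For large $m$ the sum is $\lesssim\La^{-2}A_j^2$, and \eqref{one} follows. This proves \eqref{orth} for $|i-j|\le2$.

\smallskip
\noindent\emph{Step 2: distant shells.} Let $i\le j-3$. Take an even $\psi\in C_0^\infty(-\frac1{40},\frac1{40})$ which equals $1$ near $0$. In \eqref{star} write $|t|^{s-1}=k_0(t)+k_1(t)$, where $k_0(t)=|t|^{s-1}\psi(t/T_j)$.

If $(x,t)\in\Sigma_i$, $(x',t')\in\Sigma_j$ and $|t-t'|\le T_j/40$, then $|x-x'|\ge2^{j-2}\ge8\La|t-t'|$. By \eqref{ker}, the contribution of $k_0$ is at most
\[
C_m\La^d(\La2^j)^{-m}\iint_{|t-t'|\le2^j}|t-t'|^{s-1}\|f_i(t)\|_{L^1_x}\|f_j(t')\|_{L^1_x}dtdt'.
\]
By \eqref{split}, $|t|^{s-1}\in L^{r/2}_{\rm loc}$. Young's inequality on pairs of unit intervals bounds the double integral by $C2^{Cj}A_iA_j$. For large $m$ this contribution is $\lesssim2^{-j}\La^{-1}A_iA_j$, which is acceptable.

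Finally, $|\hat k_1(\sigma)|\lesssim|\sigma|^{-s}(1+T_j|\sigma|)^{-2}$, so that $\|\hat k_1\|_{L^1}\lesssim T_j^{s-1}$. By the second bound in \eqref{one}, the contribution of $k_1$ is at most
\[
C\int|\hat k_1(\sigma)|\,\|\widetilde{P_\La f_i}(\sigma)\|_{L^2_x}\|\widetilde{P_\La f_j}(\sigma)\|_{L^2_x}d\sigma\lesssim(T_i/T_j)^{\frac{1-s}2}\beta_{\La,i}\beta_{\La,j}.
\]
This completes the proof of \eqref{orth}.
\end{proof}

\section{Long time estimates}\label{S:long}

Let $U$ be a minimal solution. A \emph{block} is a finite union $I$ of consecutive intervals $J_k$. We set
\[
K(I)=\sum_{J_k\subset I}N_k,\qquad N^*(I)=\max_{J_k\subset I}N_k.
\]
With $V_y(x,t)=|u(x+y,t)|^{p-1}$, we introduce the norm
\[
[w]_I^2=\|w\|^2_{L^r(I)}+\sup_{y\in\Rd}\int_I\int V_y|w|^2dxdt.
\]
It is monotone in $|w|$ and invariant under translations in $x$. Its square is subadditive in $I$, and $[w]_{J_k}\le2\|w\|_{L^r(J_k)}$. We will control the Galilean invariant quantities
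\begin{gather*}
\fb(I,\la)=\sup_{|h|\le1/\la}[\D_hu]_I,\qquad\fm(I,\la)=\sup_{|h|\le1/\la}\ \sup_{t\in I}\|\D_hU(t)\|,\\
\fe(I,\la)=\sup_{E\subset I}\|\one_{\{|x-x(t)|\ge\la|E|\}}u\|_{L^r(E)},
\end{gather*}
where $E$ ranges over intervals. By \eqref{E1}, $\fm(I,\la)\le\varpi(N^*(I)/\la)$. Telescoping gives
\begin{equation}\label{tel}
[\D_yu]_I\le(1+\la|y|)\,\fb(I,\la),\qquad y\in\Rd,
\end{equation}
and the same bound holds for $\|\D_yU(t)\|$ in terms of $\fm$.

Small constants $\eta$ and $\rho_0$ will be fixed in Theorem \ref{T:long}, with $\varpi(4\sqrt{\rho_0})\le\eta\le1$. Until then, implicit constants do not depend on them. We say that $(I,\la)$ is \emph{admissible} if $K(I)\le\rho_0\la$. In this case, by \eqref{par}, a boost allows us to arrange that
\begin{equation}\label{frame}
|\xi(t)|\le\la,\qquad|x'(t)|\le\la/4\qquad\text{on }I.
\end{equation}
We let $P$ be the Fourier multiplier in $x$ with symbol $\phi(\xi/\la)$, where $\phi\in C_0^\infty$ is even and equals $1$ on the unit ball. We set $P_>=1-P$, and abbreviate $F=F(u)$ and $\eta_1=\eta^{\frac{p-1}2}$.

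\begin{lemma}[High frequencies]\label{L:high}
Let $(I,\la)$ be admissible. Assume \eqref{frame} and $\fe(I,\la)\le2\eta$, and write $\fb,\fm$ for $\fb(I,\la),\fm(I,\la)$. Let $\theta=\theta(t)$ be supported in $I$, with $|\theta|\le1$. Then
\begin{gather}
[P_>w]_I\lesssim\|P_>w\|_\Xs,\qquad\|\Pi(\theta\,\D_yF)\|_*\lesssim\eta_1[\D_yu]_I,\qquad\|P_>(\theta F)\|_*\lesssim\eta_1\fb,\label{H1}\\
[P_>u]_I\lesssim\fm+\eta_1\fb,\qquad[\D_hPu]_I\lesssim\la|h|\,\fb\quad\text{for }|h|\le1/\la.\label{H2}
\end{gather}
In particular, for $L\ge1$,
\begin{equation}\label{rec}
\fb(I,L\la)\lesssim(L^{-1}+\eta_1)\,\fb(I,\la)+\fm(I,\la).
\end{equation}
\end{lemma}

\begin{proof}
We use Theorem \ref{T:whit} for the curve $x(t)$, extended by constants outside $I$. We have $\|\one_Iu\|_{L^r(B_{j,k})}\le4\eta$ for all boxes. For $j\ge1$ this follows by halving the time interval of the box and using $\fe\le2\eta$. For $j=0$ it follows from \eqref{E3}. Since $\frac1{r'}=\frac12+\frac{p-1}{2r}$, H\"older's inequality on each box gives
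\begin{equation}\label{form}
\|\Pi(V_y^{1/2}g)\|_*\lesssim\eta_1\|g\|_{L^2},\qquad g\in L^2(I),
\end{equation}
for $y=0$. By translation invariance, \eqref{form} holds for all $y$.

The first bound in \eqref{H1} follows by duality, since $\Pi P_>=P_>$ and $\Xs\subset L^r$. For the second, note that $|\D_yF|\lesssim(V_0+V_y)|\D_yu|$. So $\theta\D_yF=V_0^{1/2}g_1+V_y^{1/2}g_2$ with $\|g_i\|_{L^2}\lesssim[\D_yu]_I$, and \eqref{form} applies.

Let $k_t(y)=\la^d\check\phi(\la y)e^{iy\cdot\xi(t)}$. By \eqref{frame}, $\int k_t=1$. Therefore, for any $w$,
\[
P_>w=-\int k_t(y)\,\D_yw\,dy,\qquad\D_hPw=\int\big(k_t(y-h)-k_t(y)\big)\D_yw\,dy.
\]
The first formula, the second bound in \eqref{H1} and \eqref{tel} give the third bound in \eqref{H1}. The first formula also gives $\|P_>U(t)\|\lesssim\fm$. Applying \eqref{lin} to $P_>U$, we obtain the first bound in \eqref{H2}. The second one follows from the second formula and \eqref{tel}, since
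\[
|k_t(y-h)-k_t(y)|\lesssim\la|h|\,\la^d(1+\la|y|)^{-d-2}.
\]
Finally, \eqref{rec} follows from $\D_hu=\D_hPu+\D_hP_>u$.
\end{proof}

\begin{lemma}[The exterior region]\label{L:ext}
Under the hypotheses of Lemma \ref{L:high},
\[
\fe(I,\la)\lesssim\varpi(4\sqrt{\rho_0})+\rho_0^{1/r}+\eta^p+\eta_1\fb(I,\la).
\]
\end{lemma}

\begin{proof}
Let $E\subset I$ and $\ell=\la|E|$. Suppose first that $\ell N_k\le\rho_0^{-1/2}$ for some $J_k\subset I$ which meets $E$. Since $N_k\le\rho_0\la$, we have $N_k^2|E|\le\sqrt{\rho_0}$, and \eqref{E3} gives the bound.

Otherwise $\ell N_k>\rho_0^{-1/2}$ for all such $k$, and $\la\ell\ge\rho_0^{-1}$. Let $x_0=x(\inf E)$, so that $|x(t)-x_0|\le\ell/4$ on $E$. On the set $\Omega=\{|x-x_0|\ge\ell/2\}$ we have $|x-x(t)|\ge\ell/4$. Dividing $E$ into four equal parts, and using \eqref{E2}, we find
\[
\|\one_\Omega u\|_{L^r(E)}\le8\eta,\qquad\sup_E\|\one_\Omega U\|\le\varpi(4\sqrt{\rho_0}).
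\]
Let $\chi(x)$ be a cutoff at scale $\ell$ which vanishes for $|x-x_0|\le5\ell/8$ and equals $1$ for $|x-x_0|\ge3\ell/4$. The kernels of $P$ and $\la^{-1}\nabla P$ have $L^1$ norm $O((\la\ell)^{-1})$ outside the ball of radius $\ell/8$. Moreover,
\[
\|F\|_{L^{r'}(E)}^{r'}=S_E(U)\lesssim1+\int_EN^2dt\lesssim\la\ell.
\]
Hence
\begin{gather*}
\|\chi PF\|_{L^{r'}(E)}\lesssim\eta^p+(\la\ell)^{-1/r},\\
\sup_E\|\chi PU\|+\|[\Delta_x,\chi]PU\|_{L^1_E\Hs}\lesssim\varpi(4\sqrt{\rho_0})+(\la\ell)^{-1},
\end{gather*}
where we have used $|E|(\la\ell^{-1}+\ell^{-2})\le2$.

Now $\chi PU$ solves the linear problem with boundary datum $\chi PF$ and bulk forcing $[\Delta_x,\chi]PU$. By Lemma \ref{L:lin}, $\|\chi Pu\|_{L^r(E)}$ is bounded by a constant times the sum of these quantities. We conclude by adding the bound \eqref{H2} for $P_>u$, since $\chi=1$ where $|x-x(t)|\ge\ell$.
\end{proof}

\begin{theorem}\label{T:long}
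For every sufficiently small $\eta$ there is $\rho_0>0$ such that $\fb(I,\la)\le\eta$ and $\fe(I,\la)\le\eta$ for all minimal solutions and all admissible $(I,\la)$. Furthermore, the quantity
\[
\bar\fb(\rho)=\sup\{\fb(I,\la)\mid(I,\la)\text{ admissible},\ N^*(I)\le\rho\la\}
\]
tends to $0$ as $\rho\to0$.
\end{theorem}

\begin{proof}
We use induction on the number of intervals in $I$, for all $\la$ at once. If $I=J_k$, then $\fb\le2\varpi(\rho_0)$ by \eqref{E1}. The two cases in the proof of Lemma \ref{L:ext}, with \eqref{E3} and \eqref{E2}, give $\fe\le\varpi(\sqrt{\rho_0})$.

Suppose the claim holds for blocks with fewer intervals than $I$. Splitting a block in two, we obtain $\fb(I',\la')\le2\eta$ and $\fe(I',\la')\le2\eta$ for every admissible $(I',\la')$ with $I'\subset I$. Lemma \ref{L:ext} gives
\begin{equation}\label{cl1}
\fe(I,\la)\le C\big(\varpi(4\sqrt{\rho_0})+\rho_0^{1/r}+\eta^p+\eta_1\eta\big).
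\end{equation}
Next, fix a large integer $L$. Going from left to right, divide $I$ into maximal blocks $I'$ which either satisfy $K(I')\le\rho_0\la/L$ or consist of a single interval. The union of two consecutive ones has $K>\rho_0\la/L$, so there are at most $2L+1$ of them. To the blocks of the first kind we apply \eqref{rec}, with $\la/L$ in place of $\la$. To the others we apply \eqref{E1}. Summing the squares gives
\begin{equation}\label{cl2}
\fb(I,\la)\le CL^{1/2}\big((L^{-1}+\eta_1)\eta+\varpi(\rho_0)\big).
\end{equation}
We choose $L$ so that $CL^{-1/2}\le\frac14$, then $\eta$ small with $CL^{1/2}\eta_1\le\frac14$, and finally $\rho_0$ small. The right-hand sides of \eqref{cl1} and \eqref{cl2} are then at most $\eta$, and the induction closes.

If $N^*(I)\le\rho\la$ and $L\rho\le\rho_0$, all the blocks $I'$ are of the first kind. The same computation gives
\[
\bar\fb(\rho)\le\tfrac12\bar\fb(L\rho)+CL^{1/2}\varpi(L\rho).
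\]
Since $\bar\fb$ is bounded, $\bar\fb(0^+)=0$.
\end{proof}

We fix $\eta$, small enough for the next proof as well, and the corresponding $\rho_0$.

\begin{proposition}[Tangential regularity]\label{P:reg}
Suppose that $K_0=\sum_{k\ge k_0}N_k<\infty$. Then $\xi_\infty=\lim_{k\to\infty}\xi_k$ exists, and
\[
\|(\nabla_x-i\xi_\infty)U(t)\|\lesssim K_0,\qquad t\ge t_{k_0}.
\]
For every block $I$ to the right of $t_{k_0}$ we have $\fb(I,\la')+\fm(I,\la')=O(1/\la')$ as $\la'\to\infty$.
\end{proposition}

\begin{proof}
The limit exists by \eqref{par}, and after a boost $\xi_\infty=0$. Let $\la=K_0/\rho_0$ and $I=[t_{k_0},t_k]$. Then $(I,\la)$ is admissible and \eqref{frame} holds, so Lemma \ref{L:high} applies. Put $\ve_k=\|P_>U(t_k)\|$. Since $\ve_k\lesssim\varpi(N_k/\la)$, we have $\ve_k\to0$.

Let $|h|\le1/\la$, and let $\delta_hw=w(\cdot+h)-w$. Then
\[
\delta_h=e^{ih\cdot\xi(t)}\D_h+(e^{ih\cdot\xi(t)}-1),\qquad|e^{ih\cdot\xi(t)}-1|\le\la|h|.
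\]
By \eqref{H1}, $\|P_>(\theta\delta_hF)\|_*\lesssim\eta_1[\D_hu]_I+\la|h|$. We apply \eqref{lin} to $\delta_hP_>U$, starting from the time $t_k$. Using \eqref{H1} again, we obtain
\begin{equation}\label{reg1}
\sup_I\|\delta_hP_>U\|+[\delta_hP_>u]_I\lesssim\ve_k+\eta_1[\D_hu]_I+\la|h|.
\end{equation}
On the other hand, \eqref{H2} gives $[\D_hu]_I\lesssim[\delta_hP_>u]_I+\la|h|$. The constants in front of $\eta_1$ do not depend on $\eta$, so that term can be absorbed. Thus $[\D_hu]_I$ and the left-hand side of \eqref{reg1} are $\lesssim\ve_k+\la|h|$. We let $k\to\infty$ and note that $\|\nabla_xPU\|\lesssim\la$. All the assertions follow.
\end{proof}

\section{Virial inequalities}\label{S:vir}

\subsection{The normal direction}

Let $T_\vt W(x,z)=e^{(1-s)\vt}W(x,e^\vt z)$. This is a unitary group on $\Hs$, with $\p_zT_\vt=e^\vt T_\vt\p_z$ and $\gamma T_\vt=e^{(1-s)\vt}\gamma$. For an even $\psi\in C_0^\infty(\R)$ with $\psi\ge0$ and $\int\psi=1$, we define
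\[
\A=\int\psi(\vt)T_\vt\,d\vt.
\]
This is a contraction which commutes with all operations in $x$. It multiplies the trace by $c_0=\int\psi(\vt)e^{(1-s)\vt}d\vt\ge1$. The next lemma is a positive commutator identity for a bounded function of the generator of dilations. Such operators are familiar in linear scattering theory, see \cite{So}. Here the boundary term can be computed exactly.

\begin{lemma}\label{L:z}
Given $\ve>0$, there are $\psi$ as above, a number $c_\psi\le1-s+\ve$, and a bounded quadratic form $\mathcal Z$ on $\Hs$ with the following property. For every solution of \eqref{cp} we have $\p_z\A U\in L^2_{t,\rm loc}\Hs$, the trace of $\A U(t)$ is $c_0u(t)$ for almost every $t$, and
\begin{equation}\label{zvir}
\frac d{dt}\mathcal Z(U)=\|\p_z\A U\|^2-c_\psi\int|u|^rdx.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be a regular solution of the linear problem. Taking $\Psi=(T_\vt-T_{-\vt})U$ in \eqref{weak}, we find
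\begin{equation}\label{dil}
\frac d{dt}\Im\sa T_\vt U,U\da=2\sinh\vt\,\Re\sa T_\vt\p_zU,\p_zU\da-2\sinh((1-s)\vt)\Re\int f\bar u\,dx.
\end{equation}
Let $\Phi$ be the autocorrelation of $\psi(\vt)e^\vt$. It is even and nonnegative, and
\[
\|\p_z\A U\|^2=\int\Phi(\vt)\Re\sa T_\vt\p_zU,\p_zU\da\,d\vt.
\]
We multiply \eqref{dil} by $\Phi(\vt)/(2\sinh\vt)$ and integrate in $\vt$. This gives \eqref{zvir} with $\Re\int f\bar u$ in place of $\int|u|^r$, where
\[
\mathcal Z(U)=\lim_{\delta\to0}\int_{|\vt|>\delta}\frac{\Phi(\vt)}{2\sinh\vt}\Im\sa T_\vt U,U\da\,d\vt,\qquad c_\psi=\int\Phi(\vt)\frac{\sinh((1-s)\vt)}{\sinh\vt}\,d\vt.
\]
The integrals $\int_{|\vt|>\delta}\Phi(\vt)\frac{\sin(y\vt)}{\sinh\vt}d\vt$ are bounded uniformly in $y$ and $\delta$. By the spectral theorem for the group $T_\vt$, the form $\mathcal Z$ is bounded. As the support of $\psi$ shrinks to $0$, $c_\psi\to1-s$.

Now approximate an arbitrary solution by regular ones. The identity, applied to differences, shows that $\p_z\A U$ converges in $L^2_{t,\rm loc}\Hs$. The assertions follow by passing to the limit.
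\end{proof}

\subsection{The tangential directions}

Let $U$ be a minimal solution, and let $(I,\la)$ be admissible with $N^*(I)\le\rho\la$. Fix an even $\vf\ge0$ in $C_0^\infty(\{|h|<1\})$ with $\int\vf=1$, and put $\vf_\la=\la^d\vf(\la\,\cdot)$. We define
\[
W=\int\vf_\la(h)U^hdh,\qquad w=\int\vf_\la(h)u^hdh,\qquad f=\int\vf_\la(h)F(u^h)\,dh,
\]
and the densities
\[
m=\|W\|^2_{\mathfrak h},\qquad\bj=\Im\sa\nabla_xW,W\da_{\mathfrak h},\qquad T_{kl}=\Re\sa\p_kW,\p_lW\da_{\mathfrak h}.
\]
Since $(\bj\cdot e)^2\le m\,Te\cdot e$ for $e\in\Rd$, the matrix
\[
\mathbf H(x,y)=T(x)m(y)+T(y)m(x)-\bj(x)\otimes\bj(y)-\bj(y)\otimes\bj(x)
\]
is nonnegative. For the same reason its trace $H$ satisfies
\begin{equation}\label{CS}
|\bj(x)m(y)-\bj(y)m(x)|^2\le m(x)m(y)H(x,y).
\end{equation}
Let $\sa x\da=\sqrt{1+|x|^2}$ and $\bv(x)=x/\sa x\da$. Then $\nabla\bv\ge\sa x\da^{-3}\operatorname{Id}$ and $\dv\bv\le d$. Given a positive Lipschitz function $n(t)$ with $n\simeq n(t_k)$ on $J_k$, we set
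\[
\M(t)=\iint\bv\big(n(t)(x-y)\big)\cdot\bj(x)\,m(y)\,dxdy,\qquad\mathsf P=\int_In\int|u|^rdxdt\simeq\sum_{J_k\subset I}n(t_k).
\]
Since $\bv$ is odd, $\M$ does not change if $\bj$ is replaced by $\bj-\zeta m$ with $\zeta\in\Rd$. Consequently, if $n\le\kappa\le\infty$, then for all $\zeta,y_0\in\Rd$
\begin{equation}\label{Mb}
|\M(t)|\lesssim\|\min\{1,\kappa|x-y_0|\}W(t)\|\ \|(\nabla_x-i\zeta)W(t)\|.
\end{equation}

\begin{lemma}\label{L:x}
Let $\mathsf R=\la\big(\fb(I,\la)^2+\fm(I,\la)^2\big)+\sum_{t\in\p I}|\M(t)|$. For $0<\ve<1$ we have
\[
(1-\ve)\int_In\iint\frac{H(x,y)}{\sa n(x-y)\da^3}\,dxdydt\le\big(2\nu M_c+C\varpi(\rho)\big)\mathsf P+C\int_I\Big(n^3+\frac{n'^2}{\ve n^3}\Big)dt+C\mathsf R.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the identity.} The function $W$ solves $i\p_tW+\Delta_xW+\Ba W=\mathcal S$, where
\[
\mathcal S=-\gamma^*f+G,\qquad G=\int\vf_\la(h)\,(h\cdot\xi')\,\D_hU\,dh.
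\]
Here we have used $\int h\vf_\la=0$. Integration in $z$ gives the conservation laws
\begin{align}
\p_tm&=-2\dv\bj+2\Im\sa\mathcal S,W\da_{\mathfrak h},\label{ml}\\
\p_t\bj&=-2\dv T+\tfrac12\nabla\Delta m-\nabla\Re\sa\mathcal S,W\da_{\mathfrak h}+2\Re\sa\mathcal S,\nabla_xW\da_{\mathfrak h},\notag
\end{align}
in which $\sa\gamma^*f,W\da_{\mathfrak h}=f\bar w$. They hold when $U$ is a regular solution of the linear problem. Their consequence for $\M$ passes to the limit, because $W$ and $w$ are mollified in $x$.

Write $\mathcal S=-\gamma^*F(w)+\mathcal S_1$. The first term does not contribute to $\p_tm$, and it contributes $(1-\frac2r)\nabla|w|^r$ to $\p_t\bj$. With $\bv$ and its derivatives evaluated at $n(x-y)$, we obtain after symmetrization
\begin{align}\label{Mp}
\M'={}&n\iint\nabla\bv:\mathbf H-\Big(1-\frac2r\Big)n\iint(\dv\bv)\,|w(x)|^rm(y)-\frac{n^3}2\iint(\Delta\dv\bv)\,m(x)m(y)\\
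&+\frac{n'}2\iint\frac{x-y}{\sa n(x-y)\da^3}\cdot\big(\bj(x)m(y)-\bj(y)m(x)\big)+\operatorname{Err}.\notag
\end{align}
Here, with $\nabla^\xi=\nabla_x-i\xi(t)$,
\begin{align*}
\operatorname{Err}={}&\iint\Big(n(\dv\bv)\Re\sa\mathcal S_1,W\da_{\mathfrak h}(x)+2\bv\cdot\Re\sa\mathcal S_1,\nabla^\xi W\da_{\mathfrak h}(x)\Big)m(y)\\
&+2\iint\bv\cdot(\bj-\xi m)(x)\,\Im\sa\mathcal S_1,W\da_{\mathfrak h}(y).
\end{align*}
The two terms created by inserting $\xi(t)$ cancel, because $\bv$ is odd.

The first term in \eqref{Mp} is at least $n\iint\sa n(x-y)\da^{-3}H$. Since $d(1-\frac2r)=2\nu$ and $\int m\le M_c$, the second is at least $-2\nu M_cn\int|w|^r$. By \eqref{E1} we may replace $w$ by $u$ in it, at the cost of $C\varpi(\rho)\mathsf P$ after integration over $I$. The third term is $O(n^3)$. By \eqref{CS}, the modulus of the fourth is at most
\[
\ve n\iint\sa n(x-y)\da^{-3}H+C\ve^{-1}n'^2n^{-3}.
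\]

\smallskip
\noindent\emph{Step 2: the error.} We abbreviate $\fb=\fb(I,\la)\le1$, $\fm=\fm(I,\la)$ and $\mathcal E=f-F(w)$. Then
\[
|\operatorname{Err}|\lesssim n\Big(\int|\mathcal E||w|+\|G\|\Big)+\int|\mathcal E||\nabla^\xi w|+\|\nabla^\xi W\|\Big(\int|\Im(f\bar w)|+\|G\|\Big).
\]
From $\nabla^\xi W=-\int\nabla\vf_\la(h)\D_hU\,dh$, and the same formula for $w$, we get
\begin{equation}\label{DW}
\|\nabla^\xi W\|\lesssim\la\fm,\qquad[\nabla^\xi w]_I\lesssim\la\fb.
\end{equation}
By \eqref{par}, $\int_{J_k}\|G\|dt\lesssim N_k\fm/\la$. The inequality $|F(u+v)-F(u)|\lesssim|u|^{p-1}|v|+|v|^p$ and Jensen's inequality give
\[
|\mathcal E|\lesssim\int\vf_\la(h)\big(V_0|\D_hu|+|\D_hu|^p\big)dh.
\]
By \eqref{E1}, the first group of terms integrates over $I$ to $O(\varpi(\rho)\mathsf P)$. By \eqref{DW}, the second term integrates to $O(\la\fb^2)$.

For the last group we use a symmetrization of the kind found in \cite{CET}. Since $F(u^h)\overline{u^h}$ is real,
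\[
\Im(f\bar w)=-\frac12\iint\vf_\la(h)\vf_\la(h')\Im\Big[\big(F(u^h)-F(u^{h'})\big)\overline{(u^h-u^{h'})}\Big]dhdh'.
\]
The bracket is $O\big((V_h+V_{h'})(|\D_hu|^2+|\D_{h'}u|^2)\big)$. Hence $\int_I\int|\Im(f\bar w)|\lesssim\fb^2$. The last group thus integrates to $O(\la\fb^2+K(I)\fm^2)$, and $K(I)\le\la$. Integrating \eqref{Mp} over $I$ completes the proof.
\end{proof}

\subsection{Choice of the weight}

The next lemma is a version of the smoothing algorithm in \cite{D4}.

\begin{lemma}\label{L:weight}
Let $L\ge1$ be an integer and $0<\kappa\le\infty$. There is a function $\tilde N>0$, linear on each $J_k$, with
\[
C^{-L}\min\{N_k,\kappa\}\le\tilde N(t_k)\le\min\{N_k,\kappa\},\qquad\tilde N(t_{k+1})\simeq\tilde N(t_k),
\]
such that for every block $I$
\[
\int_I\Big(|\tilde N'|+\frac{\tilde N'^2}{\tilde N^3}\Big)dt\lesssim\max_I\tilde N+\frac1L\sum_{J_k\subset I}\tilde N(t_k).
\]
The constants do not depend on $L$ or $\kappa$.
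\end{lemma}

\begin{proof}
Let $\alpha_k=\min\{N_k,\kappa\}$. Define $\tilde N(t_k)=\tilde\alpha_k$ as the maximum of $\min_{i\in\mathcal I}\alpha_i$ over all sets $\mathcal I$ of $L$ consecutive integers containing $k$. The first bounds follow from $\alpha_{k+1}\simeq\alpha_k$.

Suppose that $\tilde\alpha_{k+1}>\tilde\alpha_k$. The optimal set for $k+1$ then starts at $k+1$. Shifting it one step to the left gives $\tilde\alpha_k\ge\min\{\alpha_k,\tilde\alpha_{k+1}\}$, and so $\tilde\alpha_k=\alpha_k$. Since $\tilde\alpha_k<\kappa$, this number equals $N_k$. Thus $\tilde\alpha_{k+1}\simeq\tilde\alpha_k\simeq N_k$. The case $\tilde\alpha_{k+1}<\tilde\alpha_k$ is symmetric. It follows that $\tilde N'^2\tilde N^{-3}\lesssim|\tilde N'|$ everywhere.

For $y>0$, the set $\{k\mid\tilde\alpha_k>y\}$ is a union of runs of at least $L$ consecutive integers. Hence $\tilde N$ crosses the level $y$ in $I$ at most $2+\frac2L\#\{t_k\in I\mid\tilde\alpha_k>y\}$ times. Integrating over $0<y<\max_I\tilde N$ bounds $\int_I|\tilde N'|$.
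\end{proof}

We can now use the assumption $M_c<\|Q\|^2$.

\begin{theorem}\label{T:vir}
There are $C,\rho_1>0$ with the following property. Let $U$ be a minimal solution, let $(I,\la)$ be admissible with $N^*(I)\le\rho_1\la$, and let $0<\kappa\le\infty$. Then, for a suitable weight $n\le\kappa$,
\[
\sum_{J_k\subset I}\min\{N_k,\kappa\}\le C\Big(\min\{N^*(I),\kappa\}+\la\big(\fb(I,\la)^2+\fm(I,\la)^2\big)+\sum_{t\in\p I}|\M(t)|\Big).
\]
\end{theorem}

\begin{proof}
We choose parameters in the order $\ve,R_0,R,L,\rho_1$. Let $n=\tilde N/R$, with $\tilde N$ from Lemma \ref{L:weight}, and let $n^*=\max_In$. Since $\int_InN^2dt\simeq\mathsf P$, we have
\begin{equation}\label{wt}
\int_In^3\lesssim R^{-2}\mathsf P,\qquad\int_I|n'|+R^{-2}\int_I\frac{n'^2}{n^3}\lesssim n^*+L^{-1}\mathsf P.
\end{equation}
Let $\chi=\chi_0(N(t)(x-x(t))/R_0)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on the unit ball and vanishes outside the ball of radius $2$. By \eqref{E1} and \eqref{E2}, if $R_0\ge1/\ve$ is large and $\rho_1$ is small, then
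\begin{equation}\label{loc}
\int\chi^2m\,dx\ge(1-\ve)M_c,\qquad\int_In\int|\chi w|^rdxdt\ge(1-\ve)\mathsf P.
\end{equation}
For $R$ large we have $\sa n(x-y)\da^{-3}\ge(1-\ve)\chi(x)^2\chi(y)^2$. With $\zeta(t)=\int\chi^2\bj\big/\int\chi^2m$,
\[
\iint\chi(x)^2\chi(y)^2H\,dxdy=2\Big(\int\chi^2m\Big)\|\chi(\nabla_x-i\zeta)W\|^2.
\]
Set $Z=\chi e^{-ix\cdot\zeta}W$. Then
\[
\|\nabla_xZ\|^2\le(1+\ve)\|\chi(\nabla_x-i\zeta)W\|^2+C\ve N^2.
\]
Lemma \ref{L:x} and \eqref{wt} now give, for $R$ and $L$ large and $\rho_1$ small,
\begin{equation}\label{X}
\int_In\|\nabla_xZ\|^2dt\le(\nu+C\ve)\mathsf P+C_1(n^*+\mathsf R).
\end{equation}
Here $C$ does not depend on the parameters, while $C_1$ may. Next we multiply \eqref{zvir} by $n$ and integrate by parts in time. By \eqref{wt}, for $L$ large,
\begin{equation}\label{Y}
\int_In\|\p_z\A U\|^2dt\le(1-s+2\ve)\mathsf P+C_1n^*.
\end{equation}

At each time the map $U\to Z$ is a contraction which acts only in $x$. Therefore
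\[
\|\A Z\|^2\le M_c,\qquad\|\nabla_x\A Z\|\le\|\nabla_xZ\|,\qquad\|\p_z\A Z\|\le\|\p_z\A U\|.
\]
For almost every $t$ we also have $|\gamma\A Z|=c_0|\chi w|\ge|\chi w|$. We apply \eqref{GN} to $\A Z$, multiply by $n$ and integrate over $I$. Let $\Theta=(M_c/\|Q\|^2)^{\frac{r-2}2}<1$. From \eqref{loc}, \eqref{X} and \eqref{Y} we obtain
\[
(1-\ve)\mathsf P\le\frac r2\,\Theta\,(\nu+1-s+C\ve)\mathsf P+C_1(n^*+\mathsf R).
\]
By \eqref{split}, $\frac r2(\nu+1-s)=1$. So for small $\ve$ we have $\mathsf P\lesssim n^*+\mathsf R$. Since $R$ and $L$ are now fixed, the theorem follows from Lemma \ref{L:weight}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We keep the assumption $M_c<\|Q\|^2$ and derive a contradiction.

\smallskip
\noindent\emph{Step 1. For every minimal solution and every block,}
\begin{equation}\label{KN}
K(I)\lesssim N^*(I).
\end{equation}
Let $\la=K(I)/\rho_0$ and $\rho=N^*(I)/\la$. If $\rho\le\rho_1$, we apply Theorem \ref{T:vir} with $\kappa=\infty$. By \eqref{Mb} and \eqref{DW}, $|\M|\lesssim\la\varpi(\rho)$. Hence
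\[
K(I)\le CN^*(I)+C\rho_0^{-1}\big(\bar\fb(\rho)^2+\varpi(\rho)\big)K(I).
\]
By Theorem \ref{T:long}, the last term can be absorbed if $\rho$ is below a fixed constant. If it is not, \eqref{KN} holds by the definition of $\rho$.

\smallskip
\noindent\emph{Step 2. There is a minimal solution for which one of the following holds:}
\[
\text{(A)}\quad\sum_{k\in\Z}N_k<\infty;\qquad\qquad\text{(B)}\quad\sum_{j\ge k}N_j\lesssim N_k\ \text{ for all }k\in\Z.
\]
This selection is similar to the one in \cite{KTV}. We use the compactness of $\mathfrak F$ from Lemma \ref{L:min}. By \eqref{KN}, an element of $\mathfrak F$ which is bounded on a half-line is summable there.

Some element of $\mathfrak F$ is bounded for $k\ge0$. Indeed, if $(N_k)$ is not, choose $k_i\to\infty$ with $N_{k_i}=\max_{0\le k\le k_i}N_k$, and take a limit of the sequences $(N_{k_i-k}/N_{k_i})_k$. We thus have an element with $N_k\to0$ as $k\to+\infty$.

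Let $l_1<l_2<\cdots$ be the indices $k\ge0$ such that $N_k=\max_{j\ge k}N_j$. Note that $N_j\le N_{l_{i+1}}$ for all $j>l_i$. If the gaps $l_{i+1}-l_i$ are unbounded, a subsequence of $(N_{l_{i+1}+k}/N_{l_{i+1}})_k$ converges to an element of $\mathfrak F$ which is bounded on $\Z$. This gives (A). If the gaps are bounded, then $N_j\lesssim N_k$ for all $j\ge k\ge l_1$. A limit of $(N_{l_i+k}/N_{l_i})_k$ has this property for all $j\ge k$ in $\Z$, and \eqref{KN} gives (B).

\smallskip
\noindent\emph{Step 3. Removing the truncation.} In both cases Proposition \ref{P:reg} applies with every $k_0$. For a fixed block $I$ we may therefore let $\la\to\infty$ in Theorem \ref{T:vir}, and the term $\la(\fb^2+\fm^2)$ tends to $0$. Moreover, $W\to U$ in $\Hs$ and $\|(\nabla_x-i\zeta)W\|\le\|(\nabla_x-i\zeta)U\|$. By \eqref{Mb}, for every $\kappa>0$,
\begin{equation}\label{fin}
\sum_{J_k\subset I}\min\{N_k,\kappa\}\lesssim\kappa+\sum_{t\in\p I}\ \inf_{y_0,\zeta}\|\min\{1,\kappa|x-y_0|\}U(t)\|\,\|(\nabla_x-i\zeta)U(t)\|.
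\end{equation}
We will show that in both cases
\begin{equation}\label{contra}
\sum_{k\in\Z}\min\{N_k,\kappa\}\lesssim\kappa\qquad\text{for all }\kappa>0.
\end{equation}
This is impossible, since after division by $\kappa$ every term on the left equals $1$ for small $\kappa$.

\smallskip
\noindent\underline{Case (A).} By Proposition \ref{P:reg} and its time reversal, $\inf_\zeta\|(\nabla_x-i\zeta)U(t_k)\|\to0$ as $k\to\pm\infty$. Taking $I=[t_{-k},t_k]$ in \eqref{fin} and letting $k\to\infty$ gives \eqref{contra}.

\smallskip
\noindent\underline{Case (B).} After a boost $\xi_\infty=0$. By Proposition \ref{P:reg} and \eqref{par},
\[
\|\nabla_xU(t)\|+|x'(t)|\lesssim N(t)
\]
on the whole lifespan. The tails $K_k=\sum_{j\ge k}N_j\simeq N_k$ satisfy $K_{k+1}\le(1-c)K_k$. Hence $N_j\to\infty$ as $j\to-\infty$, and
\[
\int_{\{t\le t_k\}}N(t)\,dt\simeq\sum_{j<k}N_j^{-1}\lesssim N_k^{-1}.
\]
In particular $x_j$ converges to a point $y_0$ as $j\to-\infty$. Let $\psi=\min\{1,\kappa|x-y_0|\}$. By \eqref{E2}, $\|\psi U(t_j)\|\to0$ as $j\to-\infty$.

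We integrate \eqref{ml} against $\psi^2$ and let $\la\to\infty$. The source terms vanish in the limit, because $G\to0$ in $L^1_{t,\rm loc}\Hs$ and $\Im(f\bar w)\to\Im(F(u)\bar u)=0$ in $L^1_{t,\rm loc}L^1_x$. This gives
\[
\Big|\frac d{dt}\|\psi U\|^2\Big|\le4\kappa\|\psi U\|\,\|\nabla_xU\|.
\]
It follows that $\|\psi U(t_k)\|\lesssim\kappa/N_k$ for every $k$. The boundary terms in \eqref{fin} are therefore $O(\kappa)$, uniformly in $I$, and \eqref{contra} follows.

\smallskip
\noindent\emph{Step 4. Conclusion.} We have proved that $M_c\ge\|Q\|^2$, which is \eqref{STB}. Global existence, uniqueness and scattering follow from Proposition \ref{P:loc}(i). We have $\|u_\pm\|=\|u_0\|$, and $u_0\to u_\pm$ is continuous by Proposition \ref{P:loc}(ii).

Conversely, let $\|u_+\|<\|Q\|$. For $T$ large, the contraction argument of Proposition \ref{P:loc} solves \eqref{DU} and \eqref{Du} on $[T,\infty)$, with $t_0=+\infty$ and free term $\Sa(t)u_+$. The solution is unique among those with finite $S$, and $U(T)$ depends continuously on $u_+$. Its mass is $\|u_+\|^2$. By what we have proved it extends to a global solution, and $U(0)$ depends continuously on $U(T)$. Thus $u_0\to u_+$ is a homeomorphism of the ball. The same holds for $u_0\to u_-$, by time reversal. \qed

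\begin{thebibliography}{99}

\bibitem{AFH} R. Adami, R. Fukuizumi and J. Holmer, \emph{Scattering for the $L^2$ supercritical point NLS}, Trans. Amer. Math. Soc. \textbf{374} (2021), 35--60.

\bibitem{BV} P. B\'egout and A. Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5257--5282.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CK} R. Carles and S. Keraani, \emph{On the role of quadratic oscillations in nonlinear Schr\"odinger equations II. The $L^2$-critical case}, Trans. Amer. Math. Soc. \textbf{359} (2007), 33--62.

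\bibitem{CH} X. Chen and J. Huang, \emph{Well-posedness for the cubic nonlinear Schr\"odinger equation with nonlinearity supported on a hypersurface}, arXiv:2610.32180.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CSa} P. Constantin and J.-C. Saut, \emph{Local smoothing properties of dispersive equations}, J. Amer. Math. Soc. \textbf{1} (1988), 413--439.

\bibitem{D1} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

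\bibitem{D2} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=1$}, Amer. J. Math. \textbf{138} (2016), 531--569.

\bibitem{D3} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. \textbf{165} (2016), 3435--3516.

\bibitem{D4} B. Dodson, \emph{Global well-posedness and scattering for the mass critical nonlinear Schr\"odinger equation with mass below the mass of the ground state}, Adv. Math. \textbf{285} (2015), 1589--1618.

\bibitem{GS2} N. Garofalo and G. Staffilani, \emph{Strichartz estimates for Schr\"odinger equations with nonlinear boundary interactions}, arXiv:2605.23229.

\bibitem{GS3} N. Garofalo and G. Staffilani, \emph{Fully fractional Schr\"odinger equations with memory: well-posedness via extension}, arXiv:2609.01826.

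\bibitem{HKV} B. Harrop-Griffiths, R. Killip and M. Vi\c san, \emph{Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity}, arXiv:2507.14571.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HL} J. Holmer and C. Liu, \emph{Blow-up for the 1D nonlinear Schr\"odinger equation with point nonlinearity I: basic theory}, J. Math. Anal. Appl. \textbf{483} (2020), 123522.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KTV} R. Killip, T. Tao and M. Vi\c san, \emph{The cubic nonlinear Schr\"odinger equation in two dimensions with radial data}, J. Eur. Math. Soc. \textbf{11} (2009), 1203--1258.

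\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{MV} F. Merle and L. Vega, \emph{Compactness at blow-up time for $L^2$ solutions of the critical nonlinear Schr\"odinger equation in 2D}, Internat. Math. Res. Notices (1998), no. 8, 399--425.

\bibitem{OST} T. Ogawa, T. Sato and S. Tsuhara, \emph{The initial-boundary value problem for the Schr\"odinger equation with the nonlinear Neumann boundary condition on the half-plane}, NoDEA Nonlinear Differential Equations Appl. \textbf{31} (2024).

\bibitem{So} A. Soffer, \emph{Monotonic local decay estimates}, arXiv:1110.6549.

\bibitem{TVZ} T. Tao, M. Vi\c san and X. Zhang, \emph{Minimal-mass blowup solutions of the mass-critical NLS}, Forum Math. \textbf{20} (2008), 881--919.

\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

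\end{thebibliography}

\end{document}
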